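\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\BB{\mathcal B}\def\GG{\mathcal G}\def\cC{\mathcal C}\def\cS{\mathcal S}

\begin{document}
\title{Balanced and Gauduchon cones of fibred threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popovici's conjecture on the equality of the balanced and Gauduchon cones is
proved for all non-uniruled $\partial\bar\partial$-threefolds with a
non-constant meromorphic function, and for all
$\partial\bar\partial$-threefolds which dominate a surface. The twistor spaces
of non-positive type on which the two cones agree are also determined.
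\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$. The classes
of $d$-closed positive definite $(n-1,n-1)$-forms make up the balanced cone
$\BB\subseteq H^{n-1,n-1}_{BC}(X,\RR)$. Those of the
$\partial\bar\partial$-closed ones make up the Gauduchon cone
$\GG\subseteq H^{n-1,n-1}_A(X,\RR)$. If $\iota_p:H^{p,p}_{BC}\to H^{p,p}_A$ is
the natural map, then $\iota_{n-1}(\BB)\subseteq\GG$. On a
$\partial\bar\partial$-manifold, that is, one satisfying the
$\partial\bar\partial$-lemma, every $\iota_p$ is an isomorphism and we omit it
from the notation.

\begin{conj}[Conjecture 6.1, \cite{pop}]\label{conj}
Every compact $\partial\bar\partial$-manifold satisfies $\BB=\GG$.
\end{conj}

Chiose, R\u asdeaconu and \c Suvaina \cite{crs} proved three theorems about
these cones. The equality $\iota_{n-1}(\BB)=\GG$ fails on some twistor spaces,
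it holds on Moishezon manifolds, and it forces a $SKT$ threefold to be
K\"ahler. The last result has been superseded by the solution of the
Fino--Vezzoni conjecture \cite{rt,cz,cm}. The second now holds in the Fujiki
class $\cC$, as a consequence of Tosatti's transcendental Morse inequality
\cite{tos}. These two proofs of $\BB=\GG$ rely on a K\"ahler model of $X$.

In dimension three, the Moishezon hypothesis says that the algebraic dimension
$a(X)$ equals $3$. Our main result asks for a single meromorphic function, and
$X$ need not have a K\"ahler model.

\begin{main}\label{A}
Let $X$ be a $\partial\bar\partial$-threefold which is not covered by rational
curves. If $a(X)>0$ or $b_1(X)>0$, then $\BB=\GG$.
\end{main}

In particular, Conjecture \ref{conj} holds for threefolds with trivial
canonical bundle and $a(X)>0$. Theorem \ref{A} follows from two more precise
statements. We say that $X$ \emph{dominates} $Y$ if there is a dominant
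meromorphic map $X\dashrightarrow Y$.

\begin{main}\label{B}
If a $\partial\bar\partial$-threefold dominates a compact complex surface, then
$\BB=\GG$.
\end{main}

\begin{main}\label{C}
Let $X$ be a $\partial\bar\partial$-threefold and $f:X\to C$ a holomorphic map
onto a smooth curve, with connected fibres. Then $\BB=\GG$, except possibly
when the very general fibre $F$ is a uniruled projective surface carrying a
non-zero nef rational class $P$, with $P^2=K_F\cdot P=0$, which is not
proportional to the fibre class of a fibration of $F$.
\end{main}

The difficulty in Theorem \ref{C} is that the singular fibres may have
non-K\"ahler components, so the Hodge theory of degenerations is not available.
We use instead a uniform mass bound for positive currents on the fibres
(Proposition \ref{mass}). It is related to Pan's bounds for Gauduchon metrics
in smoothings \cite{pan}, and it allows reducible central fibres.

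For twistor spaces, the equality is shown in \cite{crs} to fail whenever the
underlying four-manifold has $b_1\neq0$. We prove the converse for
non-positive Yamabe constant.

\begin{main}\label{D}
Let $M$ be a compact anti-self-dual four-manifold with non-positive Yamabe
constant. Its twistor space satisfies
$\iota_2(\BB)=\GG\cap\operatorname{Im}\iota_2$. Moreover, $\iota_2(\BB)=\GG$ if
and only if $b_1(M)=0$.
\end{main}

By the Weitzenb\"ock formula, the hypothesis holds whenever $b_+(M)>0$.

These results do not settle Conjecture \ref{conj} in dimension three. They
leave open the exception in Theorem \ref{C}, and the threefolds outside class
$\cC$ which dominate neither a curve nor a surface.

\section{Preliminaries}

We set $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and write $\omega$ for a
Hermitian metric. A \emph{pluriharmonic current} is a real $dd^c$-closed
$(1,1)$-current $T$, and $\{T\}$ is its Aeppli class. We call $T$
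\emph{diffuse} if it has no mass on any compact divisor. We use the following
known results.

\begin{enumerate}
\item[(F1)] A positive pluriharmonic current has no mass on analytic sets of
codimension at least two. Its restriction to a compact prime divisor $D$ is a
constant multiple of $[D]$ \cite{bas}. On a compact manifold it is therefore a
sum $\sum a_j[D_j]+T'$, with $a_j\ge0$ and $T'$ positive, pluriharmonic and
diffuse.

\item[(F2)] Under a modification of compact manifolds, each positive
pluriharmonic current is the direct image of a positive pluriharmonic current
\cite{ab}.

\item[(F3)] Let $Y$ be compact K\"ahler. A positive pluriharmonic current of
finite mass on a dense Zariski open subset extends by zero to a pluriharmonic
current \cite{ds2}. A positive pluriharmonic current on $Y$ is a weak limit of
differences $T_k^+-T_k^-$ of smooth semipositive $dd^c$-closed forms of bounded
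mass \cite{ds1}.

\item[(F4)] Let $g:V\to Y$ be a holomorphic map of manifolds whose non-empty
fibres have dimension $\dim V-\dim Y$. Then $g^*$ extends continuously to
positive pluriharmonic currents. If $T$ has no mass on a Borel set $K$, then
$g^*T$ has no mass on $g^{-1}(K)$ \cite{ds2}.

\item[(F5)] The equality $\iota_{n-1}(\BB)=\GG$ descends along blow-ups with
smooth centres \cite[\S3.2]{crs}. It holds on K\"ahler manifolds \cite{tos},
hence in class $\cC$. Blow-ups of $\partial\bar\partial$-threefolds are
$\partial\bar\partial$-threefolds \cite{yy}.

\item[(F6)] A non-K\"ahler compact surface carries a non-zero $d$-exact
positive $(1,1)$-current. On a K\"ahler surface, a $(1,1)$-class which is
non-negative on the K\"ahler cone contains a closed positive current
\cite{lam}.

\item[(F7)] The Barlet cycle space of a compact manifold has countably many
irreducible components. A component is compact if the volume is bounded on a
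dense subset of it \cite{fuj}.
\end{enumerate}

For the classification of surfaces we refer to \cite{bhpv}.

\subsection{Pluriharmonic currents and the two cones}
Our criterion for equality is the usual Hahn--Banach duality; compare
\cite{lam,crs}.

\begin{lemma}\label{hb}
Suppose that every non-zero positive pluriharmonic current on $X$ is Aeppli
cohomologous to a non-zero closed positive current. Then
$\iota_{n-1}(\BB)=\GG\cap\operatorname{Im}\iota_{n-1}$.
\end{lemma}

\begin{proof}
Let $\Theta>0$ be $dd^c$-closed, and let $\Theta_0$ be a closed form in its
Aeppli class. Suppose that no form $\Theta_0+dd^c\gamma$ is positive definite.
By Hahn--Banach there is a positive pluriharmonic current $T\ne0$ with
$T(\Theta_0)\le0$. Take a closed positive $S\neq0$ in $\{T\}$. Then
$T(\Theta_0)=S(\Theta_0)=S(\Theta)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{jensen}
Let $T$ be positive, pluriharmonic and diffuse, let $D$ be a prime divisor, and
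let $\Psi$ be a closed strongly positive $(n-2,n-2)$-form. Then
$\{T\}\cdot D\cdot[\Psi]\ge0$.
\end{lemma}

\begin{proof}
Write $[D]=\theta+dd^c\log|s|^2$ with $\theta$ smooth. Then
$$\theta+dd^c\log(|s|^2+\varepsilon)\ge\frac{\varepsilon}{|s|^2+\varepsilon}\,\theta.$$
Integrate against $T\wedge\Psi$ and let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{vertical}
Let $f:X\to Y$ be a surjective map of compact manifolds with connected fibres,
smooth over a dense Zariski open set $Y^0$, and let $dV$ be a volume form on
$Y$. If $T$ is positive pluriharmonic and $T\wedge f^*dV=0$, then $T=f^*T_Y$
over $Y^0$, where $T_Y$ is positive, pluriharmonic and of finite mass.
\end{lemma}

\begin{proof}
Let $m$ be the relative dimension and let $y_j$ be local coordinates on $Y^0$.
Positivity gives $T=i\sum T_{jk}\,dy_j\wedge d\bar y_k$, and $dd^cT=0$ gives
$dd^cT_{jk}\wedge f^*dV=0$. On each fibre, the elliptic operator
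$g\mapsto dd^c(g\,\omega^{m-1})$ has one-dimensional kernel, and its image
consists of the forms of integral zero. Hence it can be inverted smoothly in
$y$, and $T_{jk}$ vanishes on every test form with zero fibre integrals. Thus
$T_{jk}$ is a pull-back. Finally,
$f_*(T\wedge\omega^m)=(\int_{f^{-1}(y)}\omega^m)\,T_Y$, and the volumes of the
fibres have a positive lower bound.
\end{proof}

\subsection{A criterion for class $\cC$}

\begin{lemma}\label{classC}
Let $X$ be a $\partial\bar\partial$-threefold and $f:X\to Y$ a surjective map
with connected fibres onto a K\"ahler curve or surface. Write a class
$b\in H^2(X,\QQ)$ as $[\sigma+\beta+\bar\sigma]$, with $\sigma$ holomorphic and
$\beta$ closed of type $(1,1)$. Suppose that $\sigma$ vanishes on every fibre
and that $b$ is ample on some smooth fibre. Then $X\in\cC$.
\end{lemma}

\begin{proof}
The form $\sigma$ has no periods on a fibre, so it is exact near that fibre.
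Hence each point of $Y$ has a neighbourhood $U$ over which a multiple of
$\beta$ is the Chern form of a holomorphic line bundle $L_U$. By Grauert's
coherence theorem, the points of $U$ over which $L_U$ is not ample form an
analytic set. These sets glue to a proper analytic subset $\Sigma\subset Y$.

We may assume that $\Sigma$ is finite. Indeed, suppose that $Y$ is a surface
and consider the general fibre over a curve in $\Sigma$. By Zariski's lemma, we
can add to $b$ a $\QQ$-divisor lying over that curve so that $b$ becomes
positive on each component of this fibre.

We claim that, for $U$ small, there is a function $\varphi_U$ on $f^{-1}(U)$,
smooth off $f^{-1}(\Sigma)$, with $\beta+dd^c\varphi_U\ge\varepsilon\omega$ for
some $\varepsilon>0$. This is clear away from $\Sigma$. Near $y\in\Sigma$, the
sections of some $L_U^m$ embed $f^{-1}(U\setminus\{y\})$ in
$\mathbb P^N\times U$. Hironaka's Chow lemma \cite{hir} gives a modification
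$\mu$ of $f^{-1}(U)$, centred over $y$, and an effective $\QQ$-divisor $E$ over
$y$ such that $\mu^*L_U-E$ is relatively ample. After shrinking $U$, this class
has a positive curvature form, whose direct image provides $\varphi_U$.

Take a finite cover by such sets $U_j$, and a subordinate partition of unity
$\rho_j$ which is locally constant near $\Sigma$. Put
$\varphi=\sum(\rho_j\circ f)\varphi_{U_j}$. The terms of $dd^c\varphi$
containing derivatives of the $\rho_j$ are smooth and vanish on $\ker df$. They
are therefore bounded below by $-\frac\varepsilon2\omega-Af^*\omega_Y$, for a
K\"ahler form $\omega_Y$ and $A\gg0$. Thus $\beta+Af^*\omega_Y+dd^c\varphi$ is
a K\"ahler current, and $X\in\cC$ by \cite[Theorem 3.4]{dp}.
\end{proof}

\section{$\BB=\GG$ manifolds}

\subsection{Twistor spaces}
Let $\mathcal Z=S(\Lambda^+)$ be the twistor space of an anti-self-dual
manifold $(M,g)$ with scalar curvature $s$. Let $\omega_h$ be the tautological
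horizontal $(1,1)$-form and $\omega_v$ the vertical area form. We need the
identity
\begin{equation}\label{hess}
dd^c\omega_h=c\Big(\omega_v\wedge\omega_h-\frac{s}{12}\,\omega_h^2\Big),
\qquad c\neq0\ \text{constant}.
\end{equation}
Formulas of this kind are known \cite{dlm}, and the negative case below is
close in spirit to Gauduchon's vanishing theorem \cite{gau}.

To check \eqref{hess}, take a local frame $e=(e_1,e_2,e_3)$ of $\Lambda^+$ with
$e_a\wedge e_b=2\delta_{ab}\,\mathrm{vol}_g$. Let $x\in S^2$ be the fibre
coordinate and $\xi=Dx$ its covariant differential. Then $\omega_h=x\cdot e$,
$\omega_v=\frac12x\cdot(\xi\times\xi)$, $De=0$ and $D\xi=R\times x$. Since
$W^+=0$, we have $R=-\frac s{12}e+R^-$ with $R^-$ anti-self-dual. As
$d\omega_h=\xi\cdot e$, the form $d^c\omega_h$ is a constant multiple of
$(x\times\xi)\cdot e$. The differential of the latter is
$$(\xi\times\xi)\cdot e+R\cdot e-(R\cdot x)\wedge\omega_h
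=2\,\omega_v\wedge\omega_h-\frac s6\,\omega_h^2 .$$
In the same way $d\omega_v=\xi\cdot R$.

\begin{proof}[Proof of Theorem \ref{D}]
Choose $g$ in the conformal class with $s<0$ or $s\equiv0$. We show that every
positive pluriharmonic current $T$ on $\mathcal Z$ is closed. If $s<0$, then
\eqref{hess} gives a $dd^c$-exact positive definite $(2,2)$-form, so $T=0$.

If $s\equiv0$, then \eqref{hess} gives $T\wedge\omega_v\wedge\omega_h=0$. Hence
$T=h\,\omega_v$ for a distribution $h\ge0$. Since $\omega_v\wedge d\omega_h=0$,
testing $T$ on $dd^c(u\,\omega_h)$ yields
$$\int h\;dd^cu\wedge\omega_v\wedge\omega_h=0\qquad\text{for all smooth }u.$$
The form $\omega_v\wedge\omega_h$ is closed, so this says that the horizontal
Laplacian of $h$ vanishes. Expand $h$ in spherical harmonics along the fibres.
Each coefficient is a section of a bundle associated with $\Lambda^+$, killed
by $\nabla^*\nabla$, and hence parallel. Therefore $dh\wedge\omega_v=0$.

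Next, $\partial\omega_v=\zeta\wedge\rho$ with $\zeta$ a vertical $(1,0)$-form
and $\rho$ anti-self-dual. So
$\omega_v\wedge dd^c\omega_v=-d\omega_v\wedge d^c\omega_v$ is a non-zero
constant times $|d\omega_v|^2\,\mathrm{vol}$. Testing $T$ on $dd^c\omega_v$
gives $h\,d\omega_v=0$. Thus $dT=0$, and Lemma \ref{hb} gives the first
assertion.

If $\iota_2(\BB)=\GG$, then $b_1(M)=0$ by \cite{crs}. Conversely, assume
$b_1(M)=0$, so that $H^1(\mathcal Z,\mathcal O)=0$ \cite{es}. Let $a$ be a
$(0,1)$-form with $\partial a+\bar\partial\bar a$ closed. Then $\bar\partial a$
is an antiholomorphic $2$-form. It vanishes, because $T\mathcal Z$ is ample on
the twistor lines. Hence $a$ is $\bar\partial$-exact. So $\iota_1$ is
injective, and its transpose $\iota_2$ is onto.
\end{proof}

\subsection{Threefolds dominating a surface}

\begin{proof}[Proof of Theorem \ref{B}]
Call the threefold $X_0$. By Stein factorization and flattening \cite{hir},
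there are a composition $\pi:X\to X_0$ of blow-ups with smooth centres and a
map $f:X\to Y$ with connected fibres onto a smooth surface, such that $\pi$
sends each fibre of $f$ to a set of dimension at most one. The surface $Y$ is
K\"ahler. Otherwise, (F6) would give a non-zero exact positive $(1,1)$-current
on the $\partial\bar\partial$-manifold $X$. Let $F$ be a smooth fibre.

\smallskip
{\it Step 1.} Suppose that some class in $H^2(X,\QQ)$ has positive degree on
$F$. Holomorphic $2$-forms on $X$ come from $X_0$, so they vanish on all
fibres. By Lemma \ref{classC}, $X\in\cC$, and (F5) concludes. From now on,
every class has degree zero on $F$.

\smallskip
{\it Step 2.} Let $T\neq0$ be a positive pluriharmonic current on $X_0$. By
(F1) and (F2), $T=\pi_*(N+T')$ with $N=\sum a_j[D_j]$ and $T'$ diffuse. The
class $\{T'\}$ contains a closed form, so $T'\wedge f^*dV=0$. By Lemma
\ref{vertical} and (F3), $T'=f^*T_Y$ over $Y^0$, where $T_Y$ is a diffuse
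positive pluriharmonic current on $Y$. By (F6), $\{T_Y\}$ contains a closed
positive current $S_Y$. We claim that
\begin{equation}\label{desc}
\{\pi_*T'\}=\{\pi_*f^*S_Y\}.
\end{equation}

Let $Z\subset X_0$ be the image of the exceptional locus of $\pi$, so that
$\dim Z\le1$. The fibres of $g=f\circ\pi^{-1}:X_0\setminus Z\to Y$ are curves.
Choose $T_k^\pm$ for $T_Y$ as in (F3), with $T_k^\pm\to T^\pm$. By (F4), the
positive pluriharmonic currents $R_k^\pm=\pi_*f^*T_k^\pm$ converge to
$g^*T^\pm$ on $X_0\setminus Z$.

Their masses are bounded near $Z$ too. At a point of $Z$, take coordinates
$(z',z_3)$ in which the origin is isolated in $Z\cap\{z_3=0\}$. Use
$dd^cR_k^\pm=0$ on the test form
$\chi(z')|z'|^2\rho(z_3)\,i\,dz_3\wedge d\bar z_3$, for suitable cut-offs
$\chi$ and $\rho$. This bounds the mass of
$R_k^\pm\wedge dd^c|z'|^2\wedge i\,dz_3\wedge d\bar z_3$ near the origin by the
mass of $R^\pm_k$ on a compact set disjoint from $Z$. Three generic choices of
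$z_3$ bound the whole mass.

A subsequence of $R_k^\pm$ therefore converges on $X_0$ to currents $R^\pm$,
which have no mass on $Z$ by (F1). The currents $R^+-R^-$ and $\pi_*T'$ agree
on $g^{-1}(Y^0)$. By (F1) and (F4), neither has mass on the complement. Hence
they are equal, and \eqref{desc} follows by passing to cohomology.

\smallskip
{\it Step 3.} By \eqref{desc}, $S=\pi_*(N+f^*S_Y)$ is a closed positive current
in $\{T\}$. Suppose $S=0$. Then $f^*S_Y$ is an effective $\pi$-exceptional
divisor. It has non-negative degree on all curves, by Lemma \ref{jensen}
applied to $T_Y$. The negativity lemma gives $f^*S_Y=0$. Hence $T_Y=0$, $T'=0$
and $T=\pi_*N=0$, a contradiction. So $S\ne0$, and Lemma \ref{hb} applies.
\end{proof}

\section{$\BB=\GG$ on threefolds fibred over a curve}

In this section $f:X\to C$ is a map with connected fibres from a compact
threefold onto a smooth curve. We fix a non-empty Zariski open set
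$C^0\subsetneq C$ over which $f$ is smooth, and put $F_t=f^{-1}(t)$. The letter
$A$ denotes constants independent of $t$, which may change from line to line.

\subsection{A uniform mass bound}

\begin{prop}\label{mass}
There is a constant $A$ such that
$\int_{F_t}(\omega+dd^c\varphi)\wedge\omega\le A$ for all $t\in C^0$ and all
$\omega$-plurisubharmonic functions $\varphi$ on $F_t$.
\end{prop}

\begin{proof}
The question is local near a point $t=0$ of $C$, and we may replace the family
by a model which dominates it. By semistable reduction, we assume that
$F_0=\sum D_i$ is reduced with simple normal crossings. Choose sections $s_i$
defining $D_i$, and norms with $\prod|s_i|=|f|$. Cover $F_0$ by finitely many
unit polydiscs, each relatively compact in a chart where $f=z_1\cdots z_p$. For
a small fixed $\delta>0$, put
$$K_i(t)=\{x\in F_t:\ |s_j(x)|\ge\delta\text{ for }j\ne i\},\qquad
c_i=\sup_{K_i(t)}\varphi,\qquad r=-\log|t|,$$
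$$a=1+\max_{i,j}\frac{|c_i-c_j|}{r},\qquad
\psi=-\frac1r\sum_ic_i\log|s_i| .$$
On $F_t$ we have, for each $i$,
\begin{equation}\label{psi}
\psi=c_i-\sum_{j\ne i}\frac{c_j-c_i}{r}\log|s_j| .
\end{equation}

{\it Step 1.} We show that
\begin{equation}\label{upper}
\varphi\le\psi+Aa\quad\text{on }F_t .
\end{equation}
In a polydisc, number the components so that $D_k=\{z_k=0\}$, and set
$x_k=\log|z_k|$ for $k\le p$. The function $\varphi+A|z|^2$ is
plurisubharmonic. Its supremum over the points of $F_t$ with given $x$ is
therefore convex on the simplex $\{x_k\le0,\ \sum x_k=-r\}$. At the vertex
$x_k=-r$ it is at most $c_k+A$, if $\delta$ is small enough. So
$\varphi\le-\frac1r\sum c_kx_k+A$. The right-hand side differs from $\psi$ by
at most $Aa$.

\smallskip
{\it Step 2.} The number $a$ stays bounded as $t\to0$. Otherwise, along some
sequence, $a\to\infty$ and $(c_i-\max_jc_j)/(ar)\to\gamma_i$, with
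$\max\gamma_i=0$ and $\min\gamma_i=-1$. Since $F_0$ is connected, we may assume
that $D_1\cap D_2\neq\emptyset$ and $\gamma_1=0>\gamma_2$.

Near $D_1^\circ=D_1\setminus\bigcup_{j\ne1}D_j$ the family is locally a
product. The functions $(\varphi-c_1)/a$ are $\frac1a\omega$-plurisubharmonic.
They are locally bounded above, by \eqref{psi} and \eqref{upper}, and their
supremum on $K_1(t)$ is $0$. By Hartogs' lemma, a subsequence converges in
$L^1_{\rm loc}$ to a plurisubharmonic function $v\not\equiv-\infty$ on
$D_1^\circ$, with
$$v\le\sum_{j\ne1}|\gamma_j|\log|s_j|+A .$$
Being bounded above, $v$ extends to the compact surface $D_1$, so it is
constant. But $v$ tends to $-\infty$ along $D_1\cap D_2$, a contradiction.

\smallskip
{\it Step 3.} By Step 2 and \eqref{psi}, $|dd^c\psi|\le A$ on $F_t$. The
function $w=\varphi-\psi$ is $A\omega$-plurisubharmonic, with $w\le A$ and
$\sup_{K_i(t)}w\ge-A$. It is therefore bounded in $L^1$ on the part of $F_t$
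near any given compact subset of $D_i^\circ$.

In a polydisc, let $m(x)$ be the mean of $w+A|z|^2$ over the points of $F_t$
with given $x=(x_2,\dots,x_p)$. Then $m$ is convex and $m\le A$. The $L^1$
bound gives $m(x^0)\ge-A$ for some $x^0\in[-2,-1]^{p-1}$. By convexity,
$m(x)\ge-A(1+|x|)$. Where $|z_1|=\min_{k\le p}|z_k|$, the fibre is a graph of
bounded slope over $(z_2,z_3)$. The integral of $|w|$ over this part is thus at
most
$$A\int_{x_k\le0}(1+|x|)\,e^{2(x_2+\dots+x_p)}\,dx\le A .$$
Summing over all such parts gives $\int_{F_t}|w|\,\omega^2\le A$. Finally,
$$\int_{F_t}(\omega+dd^c\varphi)\wedge\omega
=\int_{F_t}(\omega+dd^c\psi)\wedge\omega+\int_{F_t}w\,dd^c\omega\le A.\qedhere$$
\end{proof}

In particular, if $\beta$ is a closed real $(1,1)$-form on $X$, then the closed
positive currents in the classes $[\beta|_{F_t}]$ have uniformly bounded mass.

By a \emph{family} we mean an irreducible component $\cS$ of the Barlet space
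of $X$ whose general member is an irreducible curve in some $F_t$, with $t$
non-constant. By (F7), each irreducible curve in a very general fibre, and each
pencil of such curves, lies in a family. We will use two consequences of (F7)
for a family whose general members have bounded volume.
\begin{enumerate}
\item[(i)] If the members have negative self-intersection in their fibres, then
$\cS$ is a compact curve and sweeps out a prime divisor of $X$.
\item[(ii)] If the members move in their fibres with self-intersection zero,
then $\cS$ is a compact surface, and a general point of $X$ lies on exactly one
member. Hence $X$ dominates a surface.
\end{enumerate}

\subsection{Non-K\"ahler fibres}
For a closed real $1$-form $\chi$, let $\mathcal D\chi$ denote $dd^c$ of a
local primitive. Its Bott--Chern class depends only on the class of $\chi$.

\begin{lemma}\label{bone}
If $X$ is a $\partial\bar\partial$-threefold, then $b_1(F_t)\neq1$ for
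$t\in C^0$.
\end{lemma}

\begin{proof}
Suppose $b_1(F_t)=1$, so that $F_t$ has no holomorphic $1$-form. Let $\chi$
generate $H^1(F_t,\ZZ)$ and let $\gamma$ be a Gauduchon metric on $F_t$. Then
$\int\mathcal D\chi\wedge\gamma\ne0$. Indeed, otherwise $\mathcal D\chi$ would
be primitive for a suitable representative $\chi$. Being exact, it would
vanish, and $\chi$ would be the real part of a holomorphic form. The sign of
this integral is constant under deformation of $(F_t,\gamma)$, so the monodromy
fixes $[\chi]$. As $H^2(C^0,\RR)=0$, the class extends to $f^{-1}(C^0)$.

Its residues $a_i$ along the components $D_i$ of $f^{-1}(C\setminus C^0)$
satisfy $\sum a_i[D_i]=0$ in $H^2(X,\RR)$. Hence $\sum a_i[D_i]=dd^cu$, and $u$
is constant on each $F_t$. The class $[\chi]-[d^cu]$ has no residues, so it
extends to $X$. Since $H^1(X,\RR)$ consists of real parts of holomorphic forms,
$[\chi]=0$ on $F_t$. This is a contradiction.
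\end{proof}

\begin{lemma}\label{kod}
If the smooth fibres are bimeromorphic to primary Kodaira surfaces, then $X$
dominates a surface.
\end{lemma}

\begin{proof}
The minimal model of $F_t$ is $L_t^\times/q(t)^{\ZZ}$, where $L_t$ is a line
bundle of degree $k\ne0$ on an elliptic curve and $0<|q(t)|<1$. The number
$q(t)$ is determined by the elliptic fibre together with the Chern class of the
bundle. It is thus a bounded holomorphic function on $C^0$, hence constant. Let
$E_t\subset F_t$ be a general elliptic fibre. The Poincar\'e--Lelong formula on
$L_t$ gives
$$[E_t]=c\,[\mathcal D\chi]\quad\text{in }H^{1,1}_{BC}(F_t,\RR).$$
Here $\chi$ is any integral class generating $H^1(F_t,\ZZ)$ modulo the classes
from the base curve, and $|c|$ depends only on $k$ and $|q|$. By Proposition
\ref{mass} and (ii), it suffices to represent $[\chi]$ on each $F_t$ so that
$|\mathcal D\chi|\le A$.

We may work on a semistable model, over one of two sectors $\Sigma$ covering a
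punctured disc. Extend $\chi$ to a closed form on $W=f^{-1}(\Sigma)$. Cover
$F_0$ by finitely many small polydiscs $U_j$ in which $f=z_1\cdots z_p$. Each
$U_j\cap W$ is connected, and its first cohomology is spanned by the forms
$d\arg z_l$. So $\chi=\chi_j+dg_j$ there, where $\chi_j$ is a linear
combination of these forms and $\mathcal D\chi_j=0$.

On a small polydisc around a point of $F_0\cap U_i\cap U_j$, the form
$\chi_j-\chi_i$ is a smooth closed form plus a combination of the $d\arg z_l$.
It is exact on $W$, so the coefficients of this combination are all equal.
Hence $g_i-g_j$ is the sum of a multiple of $\arg f$ and a function which is
smooth across $F_0$. For a partition of unity $\rho_j$, the form
$\chi-d\sum\rho_jg_j$ therefore has the required bound on every $F_t$.
\end{proof}

\subsection{K\"ahler fibres}
Now let $X$ be a $\partial\bar\partial$-threefold whose very general fibre $F$
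is K\"ahler, with $\kappa(F)\le0$. The image $I$ of $H^2(X,\RR)$ in
$H^2(F,\RR)$ is a rational sub-Hodge structure. Its $(1,1)$-part $I^{1,1}$ is
the image of $H^{1,1}_{BC}(X,\RR)$.

\begin{lemma}\label{big}
If some $\beta\in I^{1,1}$ has $\beta^2>0$, then $X\in\cC$.
\end{lemma}

\begin{proof}
After a change of sign, $\beta$ lies in the positive cone of every smooth
fibre. Classes in this cone are big.

\smallskip
{\it Case 1: every holomorphic $2$-form $\sigma$ on $X$ vanishes on $F$.}
Since $\int\sigma\wedge\bar\sigma$ is the same on all fibres, $\sigma$ vanishes
on all of them. Also $I=I^{1,1}$, so we may take $\beta$ rational, and $F$ is
projective. By Lemma \ref{classC}, it is enough to find an ample rational class
in $I$.

Let $Z\subset F$ be an irreducible curve with $Z^2<0$. For $m\gg0$, the class
$m\beta-Z$ has positive square and positive product with $\beta$. These numbers
are constant along the family of $Z$, so $m\beta-Z'$ is big for its general
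member $Z'$. By Proposition \ref{mass} and (i), the family sweeps out a
divisor. Thus the monodromy permutes the negative curves of $F$ with finite
orbits, and the sum of each orbit lies in $I$.

Let $\beta=P+N$ be the Zariski decomposition on $F$, and let $Z_1,\dots,Z_l$ be
the curves orthogonal to $P$. The monodromy fixes $N$ and permutes the $Z_i$.
It therefore fixes the combination $N'$ of the $Z_i$ defined by
$N'\cdot Z_j=-1$ for all $j$. So $P-\varepsilon N'$ lies in $I$, and it is
ample for small rational $\varepsilon>0$.

\smallskip
{\it Case 2: some holomorphic $2$-form $\sigma$ is non-zero on $F$.}
Then the minimal model $G$ of $F$ is a K3 surface or a torus. On the family of
minimal models over $C^0$, the kernel of $\sigma$ is a holomorphic connection.
So this family is a flat bundle with fibre $G$. Its monodromy fixes the
positive definite three-plane spanned by $\operatorname{Re}\sigma$,
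$\operatorname{Im}\sigma$ and the direct image of $\beta$. As $b_+(G)=3$, the
monodromy acts on $H^2(G,\ZZ)$ through a finite group. Hence it fixes the class
of some K\"ahler form $\eta$ on $G$.

Let $\cS$ be a component of the Barlet space of $G\times X$ which contains the
graphs of the blow-downs $g:F_t\to G$, for $t$ in a small disc. Its general
member has degree one over $G$ and over some $F_t$, so it is again such a
graph. The class $g^*[\eta]$ is the parallel transport of a fixed class. Thus
$m\beta-g^*[\eta]$ is big for a fixed $m\gg0$. By Proposition \ref{mass}, the
volumes $\int_{F_t}(\omega+g^*\eta)^2$ of these graphs are bounded. Hence $\cS$
is compact, and $G\times\cS$ dominates $X$. It remains to show that
$\cS\in\cC$.

If $G$ is a K3 surface, then $\cS$ is a curve. If $G$ is a torus, then $\cS$ is
a threefold on which $G$ acts effectively by translations. Let $\tilde\cS$ be
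an equivariant resolution. The stabilizers of an effective action of a compact
complex torus are finite, so $\tilde\cS/G$ is an orbifold curve. Pull $\sigma$
back by the meromorphic map $g\mapsto g^{-1}(0)$. This gives a closed
holomorphic form $\tilde\sigma$ on $\tilde\cS$, which is $G$-invariant because
$G$ has no non-trivial holomorphic representation. Let $v_1,v_2$ generate the
action. The forms $\theta_j=\tilde\sigma(v_j,\cdot)$ are closed, and
$\tilde\sigma(v_1,v_2)$ is a non-zero constant. Adding
$i\sum\theta_j\wedge\bar\theta_j$ to the pull-back of an orbifold area form
gives a K\"ahler form on $\tilde\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assume that $F$ is not of the exceptional kind. By (F5) and Theorem \ref{B}, we
may also assume that $X\notin\cC$ and that $X$ dominates no surface. We show
that every positive pluriharmonic current $T$ on $X$ is closed; Lemma \ref{hb}
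then concludes. By (F1), we may take $T$ diffuse. Let $\alpha$ be a closed form
in $\{T\}$.

\smallskip
{\it Step 1.} If $\kappa(F)\ge1$, the relative pluricanonical map
$X\dashrightarrow\mathbb P(f_*K_X^m)$ has a projective image of dimension at
least two. This is excluded, so $\kappa(F)\le0$. A non-K\"ahler surface with
$\kappa\le0$ either has $b_1=1$ or is bimeromorphic to a primary Kodaira
surface. By Lemmas \ref{bone} and \ref{kod}, the smooth fibres are K\"ahler. By
Lemma \ref{big}, the intersection form is negative semidefinite on $I^{1,1}$.

\smallskip
{\it Step 2.} The class $\alpha|_{F_t}$ is pseudoeffective for all $t\in C^0$.
Indeed, a K\"ahler form on $F_t$ extends to a real $(1,1)$-form $\eta$ which is
K\"ahler on the nearby fibres. For a cut-off $\rho\ge0$, the form
$\rho(t)\,\eta\wedge i\,dt\wedge d\bar t$ is closed and semipositive. It pairs
non-negatively with $T$, hence with $\alpha$. Shrinking the support of $\rho$
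gives $\int_{F_t}\alpha\wedge\eta\ge0$, and (F6) applies.

\smallskip
{\it Step 3.} The class $P=\alpha|_F$ is nef. Otherwise $\alpha\cdot Z<0$ for
some irreducible curve $Z\subset F$ \cite{bou}. Let $Z'\subset F_t$ be a
general member of its family. A closed positive current in $\alpha|_{F_t}$ can
be written as $c[Z']+R$ with $c\geq0$, $R\geq 0$ and $R\cdot Z'\ge0$. Hence
$Z^2<0$ and $c\ge(\alpha\cdot Z)/Z^2>0$. By Proposition \ref{mass}, the curves
$Z'$ have bounded volume. By (i), they sweep out a prime divisor $D$, and
$\alpha\cdot D\cdot F<0$. This contradicts Lemma \ref{jensen}.

\smallskip
{\it Step 4.} We show that $P=0$. Suppose not. By Steps 1 and 3, $P^2=0$ and
$P$ is orthogonal to $I$. By the Hodge index theorem, $P$ spans the radical of
$I$. So $P$ is proportional to a rational class, and $K_F\cdot P=0$ because
$K_F=K_X|_F\in I$.

Then $P$ is proportional to the fibre class of a fibration of $F$. If
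$\kappa(F)=-\infty$, this is our assumption on $F$. If $\kappa(F)=0$, the
equality $K_F\cdot P=0$ shows that $P$ comes from the minimal model. That model
is a K3, Enriques or bielliptic surface or a torus, and on these surfaces every
non-zero nef isotropic rational class is proportional to a fibre class.

The members of the family containing these fibres have classes
$c\,\alpha|_{F_t}$, with $c$ fixed. By Proposition \ref{mass} and (ii), $X$
dominates a surface, a contradiction.

\smallskip
{\it Step 5.} Since $P=0$, the pairings in Step 2 all vanish. Thus
$T\wedge f^*dV=0$ over $C^0$, and hence everywhere, because $T$ is diffuse. By
Lemma \ref{vertical}, over $C^0$ the current $T$ is the pull-back of a measure,
so it is closed there. It has no mass on the remaining fibres, so it is closed
on $X$ by the Skoda--El Mir theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $a(X)>0$, then $X$ dominates a curve. If $b_1(X)>0$, the
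$\partial\bar\partial$-lemma gives a non-constant Albanese map, so either
$X\in\cC$ or $X$ dominates a curve or a surface. By (F5) and Theorem \ref{B},
only the case of a curve remains. After blow-ups and Stein factorization we are
in the setting of Theorem \ref{C}. The fibres are not uniruled, so the
exception does not occur. The equality descends to $X$ by (F5).
\end{proof}

\end{document}
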